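\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}

\begin{document}

\title[The fourth moment at relative extrema]{The fourth moment of the Riemann zeta-function\\ at its relative extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, we show that the mean fourth power of the maxima of $|\zeta(\frac12+it)|$ between consecutive zeros up to height $T$ lies between $0.0622\log^4T$ and $0.0623\log^4T$ for all large $T$. Random matrix theory predicts the constant $0.062236\ldots$, and the earlier bounds differ by a factor of more than two. We also determine the distribution of the logarithmic derivative of Hardy's function, weighted by $|\zeta|^4$, up to an error of $0.0022$.
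\end{abstract}

\maketitle

\section{Introduction}

Write $\gamma\le\gamma^+$ for consecutive ordinates of zeros of the Riemann zeta-function $\zeta(s)$, and $N(T)\sim\frac{T}{2\pi}\log T$ for the number of ordinates in $(0,T]$. We study the case $k=2$ of the moments
\[
\mathcal M_k(T)=\frac1{N(T)}\sum_{0<\gamma\le T}\ \max_{\gamma\le t\le\gamma^+}\big|\zeta(\tfrac12+it)\big|^{2k}.
\]
On the Riemann hypothesis (RH), Milinovich \cite{M} proved that $\mathcal M_k(T)=(\log T)^{k^2+o(1)}$ for each natural number $k$. The bounds of Harper \cite{Ha} and of Curran and Heycock \cite{CH} sharpen his argument to give $\mathcal M_k(T)\asymp(\log T)^{k^2}$. He also asked whether $\mathcal M_k(T)\sim A_k(\log T)^{k^2}$, and what the constants $A_k$ might be.

Define
\[
c_n=\frac{12\cdot2^n\,(2n+4)!}{(n+2)!\,(n+3)!\,(n+4)!},\qquad
A_2=\frac2{\pi^2}\Big(1-\sum_{n\ge2}\frac{c_n}{n(n-1)}\Big)=0.062236\ldots.
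\]
This is the value predicted for $k=2$ by the joint moment conjecture of Hughes \cite{Hu} and the random matrix calculation of Winn \cite{W}. Our main result confirms the prediction to within one part in $1700$.

\begin{theorem}\label{main}
Assume the Riemann hypothesis. Then
\[
\limsup_{T\to\infty}\Big|\frac{\mathcal M_2(T)}{\log^4T}-A_2\Big|<0.000035 .
\]
In particular, $0.0622\log^4T<\mathcal M_2(T)<0.0623\log^4T$ for all large $T$.
\end{theorem}

An asymptotic formula is known only for $k=1$. On RH, Conrey and Ghosh \cite{CG} found $A_1=\frac12(e^2-5)$, and the lower order terms were obtained in \cite{HLP}. For $k=2$, Conrey \cite{C} showed on RH that every limit point of $\mathcal M_2(T)/\log^4T$ lies between
\[
\frac{\sqrt{21}}{45\pi}=0.0324\ldots\qquad\text{and}\qquad\frac1{\pi\sqrt{15}}=0.0821\ldots,
\]
and Hall \cite{Hall} lowered the upper bound a little. We do not prove the asymptotic formula for $k=2$. The obstacle is described at the end of \S3.

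Theorem \ref{main} comes from a distributional result. Let $Z(t)$ be Hardy's function and put
\[
X(t)=\frac2{\log T}\,\frac{Z'(t)}{Z(t)} .
\]
Let $\mathbf X$ be a random variable with characteristic function
\begin{equation}\label{Phi}
\Phi(y)=e^{-|y|}\sum_{n\ge0}c_n\frac{|y|^n}{n!}.
\end{equation}
It is the random matrix counterpart of $X(t)$ under the weight $Z(t)^4$; see \cite{W,AKW} and Lemma \ref{winn}. Throughout, $c=5/3$ and $\beta=233/217728=0.00107\ldots$.

\begin{theorem}\label{law}
Assume the Riemann hypothesis. Let $\phi:\mathbb R\to\mathbb R$ be continuous, with $\phi(x)=o(x^4)$ as $|x|\to\infty$. Let $\Psi_m$ be the Fourier coefficients of the $2\pi$-periodic function $\Psi(\vartheta)=\phi(c\tan\frac\vartheta2)\cos^4\frac\vartheta2$. Then
\[
\limsup_{T\to\infty}\Bigg|\frac{\int_0^T\phi(X(t))Z(t)^4\,dt}{\int_0^TZ(t)^4\,dt}-\EE\,\phi(\mathbf X)\Bigg|
\le4\beta\min\bigg\{\|\Psi\|_\infty,\ \Big(\sum_{m\ge3}(m-2)|\Psi_m|^2\Big)^{1/2}\bigg\}.
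\]
\end{theorem}

If $0\le\phi\le1$, we may apply this to $\phi-\frac12$, and the discrepancy is at most $2\beta<0.0022$. The choice $\phi(x)=|x|^r$ gives two-sided bounds for all of Hughes's joint moments $\int_0^T|Z'|^r|Z|^{4-r}\,dt$ with $0<r<4$.

\section{Initial Manipulations}

Let $\zeta(s)=\chi(s)\zeta(1-s)$ be the functional equation. Then $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$, where $e^{2i\theta(t)}=\chi(\frac12-it)$ and $\theta'(t)=\frac12\log t+O(1)$. Put $\LL=\log T$ and $Y=2Z'/\LL$, so that $X=Y/Z$.

On RH, $Z$ has just one critical point between consecutive distinct positive zeros, and $Z(t)\ll t^\varepsilon$. Computing the total variation of $Z^4$, as in \cite[\S2]{M}, we get
\begin{equation}\label{variation}
N(T)\mathcal M_2(T)=2\int_0^T|Z'Z^3|\,dt+O(T^\varepsilon)=\LL\int_0^T|X|\,Z^4\,dt+O(T^\varepsilon).
\end{equation}
By Ingham \cite{I} and Conrey \cite{C},
\begin{equation}\label{fourth}
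\int_0^TZ^4\,dt\sim\frac{T\LL^4}{2\pi^2},\qquad\int_0^TY^4\,dt\sim\frac{T\LL^4}{70\pi^2}.
\end{equation}
Fix a smooth $W\ge0$, compactly supported in $(0,1)$, with $\int W=1$, and define
\[
\EE_T[G]=\frac{2\pi^2}{T\LL^4}\int G(t)\,W(t/T)\,dt .
\]
It is enough to prove Theorem \ref{law} with $\EE_T[\phi(X)Z^4]$ in place of the quotient. Indeed, \eqref{fourth} then lets us pass from $W$ to the indicator function of $[0,1]$.

Call a real function $f$ \emph{admissible} if it is smooth and compactly supported in $(-\infty,\frac12)$. An \emph{admissible sum} is a function
\[
F_f(t)=e^{i\theta(t)}\sum_{n\ge1}f\Big(\frac{\log n}{\LL}\Big)n^{-1/2-it}
\]
with $f$ admissible.

All of these objects have analogues on the unitary group $U(N)$, and we denote them by the same letters. Write $\det(I+zU)=\sum_ne_nz^n$. Choose $\delta$ with $\delta^2=\overline{e_N}$, so that $\overline{e_n}=\delta^2e_{N-n}$. Define
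\[
Z=\delta\sum_{n=0}^Ne_n,\qquad Y=i\delta\sum_{n=0}^N\Big(1-\frac{2n}N\Big)e_n,\qquad X=\frac YZ,\qquad F_f=\delta\sum_{n=0}^Nf\Big(\frac nN\Big)e_n .
\]
Then $Z$ and $Y$ are real. Put $\EE_N[G]=12N^{-4}\int G\,dU$, where $dU$ is the Haar probability measure. Only expressions of even degree will be averaged, so the sign of $\delta$ does not matter.

In both settings we put
\[
E=Z+icY,\qquad S=\frac{E}{\overline E}=\frac{1+icX}{1-icX}=-1+2\int_0^\infty e^{-y}e^{icyX}\,dy .
\]
For each $j\ge0$ there is therefore a finite signed measure $\mu_j$ with
\begin{equation}\label{Sj}
S^j=\int_{[0,\infty)}e^{iyX}\,d\mu_j(y).
\end{equation}
Finally, if $S=e^{i\vartheta}$ then $X=c^{-1}\tan\frac\vartheta2$ and $Z^2=|E|^2\cos^2\frac\vartheta2$. This is the change of variable in Theorem \ref{law}, where the argument of $\phi$ is to be read as $X$; that is, throughout the paper
\begin{equation}\label{circle}
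\Psi(\vartheta)=\phi\big(\tfrac35\tan\tfrac\vartheta2\big)\cos^4\tfrac\vartheta2,\qquad\text{so that}\qquad\phi(X)Z^4=|E|^4\,\Psi(\vartheta).
\end{equation}

\section{Auxiliary Theorems and the Proofs of Theorems \ref{main} and \ref{law}}

The first auxiliary theorem identifies a class of averages that agree exactly with their unitary analogues.

\begin{theorem}\label{transfer}
Assume the Riemann hypothesis. Let $F_1,\dots,F_4$ be admissible sums and let $y$ be real.
\begin{enumerate}
\item If $G=F_1F_2\overline{F_3F_4}\,e^{iyX}$ or $G=F_1F_2F_3\overline{F_4}\,e^{iyX}$, then $\lim_{T\to\infty}\EE_T[G]$ and $\lim_{N\to\infty}\EE_N[G]$ exist and are equal.
\item If $y\ge0$ and $G=\overline{F_1F_2F_3F_4}\,e^{iyX}$, then both limits are $0$.
\end{enumerate}
\end{theorem}

The second shows that what lies outside this class is small.

\begin{theorem}\label{approx}
For each $\varepsilon>0$ there are admissible sums $B,C,K,M$ such that
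\[
\limsup_{T\to\infty}\EE_T\big[|E-B-\overline C|^4\big]\le\varepsilon,\qquad
\limsup_{N\to\infty}\EE_N\big[|E-B-\overline C|^4\big]\le\varepsilon,
\]
and
\[
\lim_{N\to\infty}\EE_N\big[|B^2-K\overline M|^2\big]\le\beta+\varepsilon .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{law}]
Take any sequence $T_N\to\infty$, and let $\DD[G]$ be the limit of $\EE_{T_N}[G]-\EE_N[G]$ along a fixed non-principal ultrafilter. By the two auxiliary theorems, $E$ and each admissible sum have bounded fourth moments in both settings. Put
\[
\Delta_m=\DD\big[|E|^4S^m\big],\qquad\text{so that}\qquad\Delta_{-m}=\overline{\Delta_m}.
\]
Theorem \ref{transfer}, \eqref{Sj} and dominated convergence show, after taking conjugates where necessary, that
\begin{equation}\label{mixed}
\DD[F_1F_2\overline{F_3F_4}\,S^j]=\DD[F_1F_2F_3\overline{F_4}\,S^j]=\DD[F_1\overline{F_2F_3F_4}\,S^j]=0\qquad(j\in\mathbb Z)
\end{equation}
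and
\begin{equation}\label{pure}
\DD[\overline{F_1F_2F_3F_4}\,S^j]=\DD[F_1F_2F_3F_4\,S^{-j}]=0\qquad(j\ge0).
\end{equation}

Let $B,C,K,M$ be as in Theorem \ref{approx}, with $\varepsilon<1$. By H\"older's inequality, we may replace $E$ by $B+\overline C$ in a quartic monomial at a cost of $O(\varepsilon^{1/4})$. For $m=0,1,2$ we have $|E|^4S^m=E^{2+m}\overline E^{\,2-m}$. Expanding, using \eqref{mixed} and \eqref{pure} with $j=0$, and letting $\varepsilon\to0$, we find
\[
\Delta_0=\Delta_1=\Delta_2=0 .
\]
For $j\ge1$ we have $|E|^4S^{j+2}=E^4S^j$, and only one term of $(B+\overline C)^4$ survives:
\[
\Delta_{j+2}=\DD[B^4S^j]+O(\varepsilon^{1/4}).
\]

Now put $R=B^2-K\overline M$. By \eqref{mixed}, $\DD[R^2S^j]=\DD[B^4S^j]$ for every integer $j$. By \eqref{pure}, this is $0$ for $j\le0$. Moreover $\EE_T[|R|^2]$ and $\EE_N[|R|^2]$ have the same limit, by Theorem \ref{transfer}, and that limit is at most $\beta+\varepsilon$. So for any trigonometric polynomial $P(z)=\sum_jP_jz^j$ on the unit circle,
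\[
\Big|\sum_{j\ge1}P_j\Delta_{j+2}\Big|=\big|\DD[R^2P(S)]\big|+O_P(\varepsilon^{1/4})\le2(\beta+\varepsilon)\|P\|_\infty+O_P(\varepsilon^{1/4}).
\]
Letting $\varepsilon\to0$ gives
\begin{equation}\label{H1}
\Big|\sum_{j\ge1}P_j\Delta_{j+2}\Big|\le2\beta\|P\|_\infty .
\end{equation}
By duality, $\sum_{n\ge0}\Delta_{n+3}z^n$ lies in the Hardy space $H^1$ of the disc and has norm at most $2\beta$. Carleman's inequality \cite{Ca,V} states that $\sum_{n\ge0}|a_n|^2/(n+1)\le\|\sum a_nz^n\|_{H^1}^2$. Hence
\begin{equation}\label{carleman}
\sum_{m\ge3}\frac{|\Delta_m|^2}{m-2}\le4\beta^2 .
\end{equation}

If $\Psi$ is a real trigonometric polynomial, then $\DD[|E|^4\Psi(\vartheta)]=2\Re\sum_{m\ge3}\Psi_m\Delta_m$. By \eqref{H1} and \eqref{carleman}, its absolute value is at most the right-hand side in Theorem \ref{law}. The same bound holds for continuous $\Psi$, by approximation with Fej\'er means.

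It remains to identify the unitary limit. Lemma \ref{winn} below and the boundedness of $\EE_N[X^4Z^4]$ give $\EE_N[\phi(X)Z^4]\to\EE\,\phi(\mathbf X)$. As the sequence $T_N$ was arbitrary, the theorem follows from \eqref{circle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $c_0=c_1=1$ and $c_{n+1}/c_n=4(2n+5)/((n+4)(n+5))\le1$. Integrating term by term,
\[
\EE|\mathbf X|=\frac2\pi\int_0^\infty\frac{1-\Phi(y)}{y^2}\,dy=\frac2\pi\sum_{n\ge2}\frac{1-c_n}{n(n-1)}=\pi A_2 .
\]
Numerically, $\sum_{n\ge2}c_n/(n(n-1))=0.692877\ldots$.

Take $\phi(x)=|x|$. Then $\Psi$ is even, and $\Psi(\vartheta)=\frac35(\frac14\sin\vartheta+\frac18\sin2\vartheta)$ on $[0,\pi]$. Thus $\Psi_m=-\frac3{10\pi}h_m$ for $m\ge3$, where $h_m=(m^2-4)^{-1}$ for odd $m$ and $h_m=(m^2-1)^{-1}$ for even $m$. We have
\[
\sum_{m=3}^{10}(m-2)h_m^2<0.06494,\qquad\sum_{m\ge11}(m-2)h_m^2\le\sum_{m\ge11}\frac1{m^3-m}=\frac1{220},
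\]
so the whole sum is less than $0.264^2$. By \eqref{variation}, \eqref{fourth} and Theorem \ref{law},
\[
\limsup_{T\to\infty}\Big|\frac{\mathcal M_2(T)}{\LL^4}-A_2\Big|\le\frac1\pi\cdot4\beta\cdot\frac3{10\pi}\cdot0.264<0.000035 .\qedhere
\]
\end{proof}

\noindent{\sc Remarks.}
\begin{enumerate}
\item The only averages left unevaluated are $\EE_T[B^4S^j]$ with $j\ge1$. Stationary phase turns them into sums of $a(n)e^{-4\pi i\sqrt n}$ over $n\asymp T^2$, where $a(n)$ involves the primes. An asymptotic formula would need more cancellation here than RH supplies directly. This is the kind of cancellation postulated in Hypothesis S of Iwaniec, Luo and Sarnak \cite{ILS}.
\item Ng \cite{N} and Milinovich and Ng \cite{MN} bounded the analogous cross term in sums over zeros by Cauchy's inequality. We first remove from it a part that can be evaluated, and then use the fact that the remainder has one-sided spectrum.
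\end{enumerate}

\section{Lemmas}

From now on $k$ is a variable of summation, $e(x)=e^{2\pi ix}$, $\varphi$ is Euler's function, $d(n)$ is the divisor function, and $c_k(n)$ is Ramanujan's sum. Implied constants may depend on $W$, on the admissible functions, and on the parameters $u$ and $y$.

Let $f_1,\dots,f_4$ be admissible, and choose a small $\eta>0$ such that they all vanish on $[\frac12-\eta,\infty)$. Put $a_i(n)=f_i(\log n/\LL)$ and $P_i(s)=\sum a_i(n)n^{-s}$. Fourier inversion applied to $e^{2x}f_i(x)$ gives
\begin{equation}\label{fourier}
f_i(x)=\int_{\Re z_i=2}e^{-z_ix}\,d\nu_i(z_i),\qquad a_i(n)=\int_{\Re z_i=2}n^{-z_i/\LL}\,d\nu_i(z_i),
\end{equation}
where $\nu_i$ has a rapidly decreasing density. We write $d\nu$ for the product measure. For $u\ge0$ let
\[
\mathcal G_u(s)=\exp\Big(-\frac u\LL\frac{\zeta'}\zeta(s)\Big)=\sum_{n\ge1}g_u(n)n^{-s}.
\]
The function $g_u$ is multiplicative. Comparing logarithms of Dirichlet series and using $\log n/\LL\le n^{1/\LL}$, we get
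\begin{equation}\label{gbound}
0\le g_u(n)\le d_u(n)\,n^{1/\LL},
\end{equation}
where $d_u(n)$ is the $n$th coefficient of $\zeta(s)^u$.

\begin{lemma}\label{inner}
Assume the Riemann hypothesis, and let $t\asymp T$. Then $\mathcal G_u(\sigma+it)$ is holomorphic and $O(1)$ for $\sigma>\frac12$. If $y\ge0$ and $Z(t)\ne0$, then
\[
e^{iyX(t)}=e^{-y}\,\mathcal G_{2y}(\tfrac12+it)+O(1/\LL).
\]
\end{lemma}

\begin{proof}
For $\frac12<\sigma\le2$, the partial fraction expansion gives
\[
\Re\frac{\zeta'}\zeta(s)=\sum_\rho\Re\frac1{s-\rho}-\frac\LL2+O(1)\ge-\frac\LL2-O(1).
\]
For $\sigma\ge2$ the bound is trivial. On the critical line, $iX=-\frac2\LL(\theta'+\zeta'/\zeta)$.
\end{proof}

The next lemma is unconditional. Its proof follows the approach of Conrey, Ghosh and Gonek \cite{CGG} and of Bui and Heath-Brown \cite{BH}.

\begin{lemma}\label{BV}
Let $a=a_1*a_2*a_3*g_u$ and fix $A\ge0$. Then
\[
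\sum_{k\le T^{1/2-\eta}}\frac{d(k)^A}k\,\bigg|\sum_na(n)\Big(e\Big(-\frac nk\Big)-\frac{c_k(n)}{\varphi(k)}\Big)W\Big(\frac{2\pi n}{kT}\Big)\bigg|\ll T .
\]
\end{lemma}

\begin{proof}
Write $n/k=m/q$ in lowest terms. Then
\[
e\Big(-\frac nk\Big)-\frac{c_k(n)}{\varphi(k)}=\frac1{\varphi(q)}\sum_{\substack{\psi\bmod q\\ \psi\ne\psi_0}}\tau(\overline\psi)\psi(-m)=\Theta_1(n,k)+\Theta_2(n,k),
\]
where $\Theta_1$ collects the characters of conductor at most $Q_0$, a large fixed power of $\LL$. A character of conductor $q^*$ has $|\tau(\overline\psi)|\le\sqrt{q^*}$.

\emph{Small conductors.} By \eqref{fourier}, $a$ is an average of multiplicative functions $a_{\mathbf z}$, and $|a_{\mathbf z}(n)|\le d_{u+3}(n)n^{1/\LL}$ by \eqref{gbound}. Let $k=lq$ and let $\psi^*$ be the primitive character inducing $\psi$. Then
\[
\sum_m\frac{a_{\mathbf z}(lm)\psi(m)}{m^s}=H(s)\exp\Big(-\frac u\LL\frac{L'}L(s,\psi^*)\Big)\prod_{i\le3}L\Big(s+\frac{z_i}\LL,\psi^*\Big),
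\]
where $H$ is a product over $p\mid k$ that is $\ll d(k)^{O(1)}$ for $\sigma\ge\frac34$.

Apply Mellin inversion to $W$ on the line $\sigma=1+1/\LL$. Move the segment $|t|\le e^{\sqrt\LL}$ to $\sigma=1-c'/\sqrt\LL$, with $c'>0$ small. By the classical zero-free region and Siegel's theorem \cite{D}, we cross no singularity, and $L'/L\ll\LL$ on the contour. The sum over $m$ is therefore $\ll d(k)^{O(1)}qTe^{-c'\sqrt\LL/2}$. At most $Q_0^2$ characters occur for each $q$, so $\Theta_1$ contributes $O(T)$.

\emph{Decomposition of $a$.} Restrict $k$ to a dyadic range $k\asymp J$ with $J\ll T^{1/2-\eta}$, and put $U=JT^{\eta/2}$. The relevant $n\asymp JT$ satisfy $U^3<n<T^2$. Say that a convolution $\alpha*\alpha'$ has \emph{type II} if both factors are supported on $(U,\infty)$.

Consider any convolution $h_1*\dots*h_r$. For $n=n_1\cdots n_r>U^3$, let $i$ be the first index with $n_1\cdots n_i>U$. The terms with $n_{i+1}\cdots n_r>U$ have type II. In the remaining terms $n/n_i\le U^2$, so $n_i>U$ holds automatically, and those with $n/n_i>U$ again have type II. What is left has the form $\alpha*h_i$, with $\alpha$ supported on $[1,U]$.

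Apply this to each term of
\[
a=\sum_{j\ge0}\frac{u^j}{j!}\,a_1*a_2*a_3*(\Lambda/\LL)^{*j}.
\]
When $h_i=\Lambda/\LL$, insert Vaughan's identity, valid for $n_i>U$:
\[
\Lambda=\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*\Lambda_{>U}*1 .
\]
The last term gives a sum of type II. We split the other two once more.

We have $(\Lambda/\LL)^{*j}(n)\le2^j$ for $n\le T^2$, and $\sum_j(j+3)(2u)^j/j!$ converges. So $a$ is a linear combination, of total weight $O(1)$, of sums $\alpha*\alpha'$ of type II and of sums $\alpha*h$ of \emph{type I}. In the latter, $\alpha$ is supported on $[1,U]$ and $h\in\{1,\log,a_1,a_2,a_3\}$. In every case $\alpha(n),\alpha'(n)\ll(\LL\,d(n))^{O(1)}$.

\emph{Type I.} The function $m\mapsto\Theta_2(lm,k)$ has period $k$ and is $O(Q_0^3)$. It has mean zero, because $\Theta_2(rn,k)$ sums to zero as $r$ runs over the units modulo $k$. By partial summation, the sum over $m$ is $\ll J\LL Q_0^3$ for each $l\le U$. The total is $\ll JUT^{\eta/2}\ll T^{1-\eta}$.

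\emph{Type II.} Restrict to dyadic ranges $n_i\asymp N_i\gg U$ with $N_1N_2\asymp JT$, and remove $W$ by Mellin inversion on the line $\sigma=0$. Put $l_1=(n_1,k)$, $l_2=(n_2,k/l_1)$ and $n_i=l_im_i$. Then $(n_1n_2,k)=l_1l_2$. For a character of conductor $q^*$, write $k=l_1l_2rq^*$, and fix $l_1,l_2,r$. Thus $Q_0<q^*\asymp Q$, where $Q=J/(l_1l_2r)$.

The sum over $m_1,m_2$ now factors as
\[
\sum_{(m_1,l_2r)=1}\alpha(l_1m_1)\psi^*(m_1)m_1^{-it}\sum_{(m_2,r)=1}\alpha'(l_2m_2)\psi^*(m_2)m_2^{-it},
\]
and it carries a weight $\ll\LL\,d(l_1l_2r)^AQ^{\eta/8}/(JrQ^{1/2})$. The lengths $M_i=N_i/l_i$ satisfy $M_1M_2\asymp rQT$ and $M_i\gg QT^{\eta/2}$. By Cauchy's inequality and the large sieve \cite{D}, the sum of the absolute values over $q^*$ and $\psi^*$ is at most $(\LL\,d(l_1l_2))^{O(1)}$ times
\[
\big(M_1M_2(M_1+Q^2)(M_2+Q^2)\big)^{1/2}\ll rQT\big(1+Q^{1/2}T^{-\eta/4}+Q^{3/2}T^{-1/2}\big).
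\]
After multiplication by the weight, this is
\[
\ll\frac{T(\LL\,d(l_1l_2r))^{O(1)}}{l_1l_2r}\big(Q_0^{-1/4}+T^{-\eta/8}\big),
\]
where the exponent $O(1)$ does not depend on $Q_0$. Sum over $l_1,l_2,r$ and the dyadic ranges. The lemma follows if $Q_0$ is a large enough power of $\LL$.
\end{proof}

We compute unitary averages with symmetric functions, as in \cite{BG}. Let $p_j$ be the power sums and $q_j=(-1)^{j-1}p_j$. Let $\langle\cdot,\cdot\rangle$ be the bilinear form for which the Schur functions $s_\lambda$ are orthonormal. For a sequence $\mathbf a=(\mathbf a_j)$ put $\Gamma(\mathbf a)=\exp(\sum_j\mathbf a_jq_j/j)$. For example, $\mathbf a_j=z^j$ gives $\sum e_nz^n$. Pairing with $\Gamma(\mathbf a)$ amounts to the substitution $q_j\mapsto\mathbf a_j$, so
\begin{equation}\label{cauchy}
\langle\Gamma(\mathbf a),\Gamma(\mathbf b)\rangle=\exp\sum_j\frac{\mathbf a_j\mathbf b_j}j .
\end{equation}
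Define operators $\mathsf B_n$ by
\[
\sum_n\mathsf B_nx^n=\exp\Big(\sum_j\frac{q_jx^j}j\Big)\exp\Big(-\sum_jx^{-j}\frac\partial{\partial q_j}\Big).
\]
Then
\begin{equation}\label{bernstein}
\langle\Gamma(\mathbf a),\mathsf B_N\Gamma(\mathbf b)\rangle=[x^N]\exp\sum_j\frac{\mathbf a_jx^j+\mathbf a_j\mathbf b_j-\mathbf b_jx^{-j}}j .
\end{equation}

\begin{lemma}\label{schur}
Let $H_1,H_2$ be symmetric functions with real coefficients, and suppose that $\deg H_2\le N$. Then
\[
\int H_1\overline{H_2}\,dU=\langle H_1,H_2\rangle,\qquad\int H_1\overline{e_NH_2}\,dU=\langle H_1,\mathsf B_NH_2\rangle,
\]
and $\int H_1\overline{e_N^2}\,dU=\langle H_1,e_N^2-e_{N+1}e_{N-1}\rangle$. For any coefficients $v(n,n')$ we also have
\begin{equation}\label{pieri}
\int\Big|\sum_{n,n'=0}^Nv(n,n')e_ne_{n'}\Big|^2dU=\sum_{0\le r\le s\le N}\Big|\sum_{n=r}^sv(n,r+s-n)\Big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
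On $U(N)$, the $s_\lambda$ with at most $N$ rows are orthonormal and the others vanish. Multiplication by $e_N$ adds a column of length $N$ to such a partition $\lambda$. The operator $\mathsf B_N$ does the same, by the conjugate form of Bernstein's formula \cite[I.5, Example 29]{Mac}. This proves the first two identities, and the third follows from the Jacobi--Trudi formula.

By Pieri's rule, $e_ne_{n'}$ is the sum of the $s_\lambda$ that have two columns, of lengths $s$ and $r$, with $r+s=n+n'$ and $0\le r\le n\le s$. This gives \eqref{pieri}.
\end{proof}

The unitary analogue of Lemma \ref{inner} is
\begin{equation}\label{innerN}
e^{iyX}=e^{-y}\lim_{r\to1^-}\exp\Big(\frac{2y}N\sum_jq_jr^j\Big)\qquad(y\ge0).
\end{equation}
The convergence is bounded, since $\sum q_jr^j=\operatorname{tr}\big(rU(I+rU)^{-1}\big)$ has real part at most $N/2$. When \eqref{innerN} is integrated against a polynomial in the $e_n$ and $\overline{e_n}$, only finitely many homogeneous components contribute. In such integrals we may therefore replace $e^{iyX}$ by $e^{-y}\Gamma(\mathbf a)$ with $\mathbf a_j=2yj/N$.

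The last lemma is known \cite{W}. We include a proof to fix the normalisation.

\begin{lemma}\label{winn}
For every real $y$ we have $\EE_N[Z^4e^{iyX}]\to\Phi(y)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By conjugation we may assume $y\ge0$. Put $u=2y$. Lemma \ref{schur} gives $\int Z^4e^{iyX}dU=e^{-y}(b_N^2-b_{N+1}b_{N-1})$, where
\[
b_n=[x^n]\,\frac1{(1-x)^4}\exp\Big(\frac uN\frac x{1-x}\Big)=\sum_{j\ge0}\frac{(u/N)^j}{j!}\binom{n+3}{j+3}.
\]
Let $I_r=\sum_ju^j/(j!\,(j+r)!)$. For $n=N+O(1)$, the number $b_n$ and its first and second differences are asymptotic to $N^3I_3$, $N^2I_2$ and $NI_1$. Hence
\[
b_N^2-b_{N+1}b_{N-1}=(b_{N+1}-b_N)(b_N-b_{N-1})-b_N(b_{N+1}-2b_N+b_{N-1})
\]
equals $N^4(I_2^2-I_1I_3+o(1))$. By Vandermonde's identity, the coefficient of $u^n$ in $I_rI_s$ is $\binom{2n+r+s}n/((n+r)!\,(n+s)!)$. It follows that $12(I_2^2-I_1I_3)=\sum c_ny^n/n!$, as required by \eqref{Phi}.
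\end{proof}

\section{Proof of Theorem \ref{transfer}}

Let $F_i=F_{f_i}$ and $u=2|y|$. The mean value theorem for Dirichlet polynomials \cite{MV} gives $\EE_T[|F_i|^4]\ll1$. So by Lemma \ref{inner} we may replace $e^{iyX}$ by $e^{-|y|}\mathcal G_u(s)$ if $y\ge0$, and by $e^{-|y|}\mathcal G_u(1-s)$ if $y<0$. Here $s=\frac12+it$.

We also replace $W(t/T)$ by the entire function
\[
w(s)=\frac1{\sqrt\pi}\int W(\tau/T)\,e^{(s-1/2-i\tau)^2}\,d\tau .
\]
For bounded $\sigma$, it satisfies $w(\sigma+it)=W(t/T)+O(1/T)$ and $\partial_t^jw\ll_jT^{-j}$. We integrate over $t\in[\delta_0T,T]$, where $W$ is supported in $(2\delta_0,1)$. At both endpoints $w$ and its derivatives are $O(e^{-T})$, so horizontal segments and boundary terms are negligible.

\subsection*{Part (2)}
The integrand is $w(s)\chi(s)^2\mathcal G_u(s)\prod_iP_i(1-s)$. On a line $\sigma\ge2$ it is $\ll T^{1-2\sigma}T^{(2-4\eta)\sigma}$. Moving to a large fixed $\sigma$ shows that the limit is $0$. On $U(N)$, we pair $e_N^2\Gamma(\mathbf a)$ with a polynomial of degree less than $2N$, and the average vanishes.

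\subsection*{Part (1), two conjugate factors}
By conjugation we may take $y\ge0$. Put $a=a_1*a_2*g_u$ and $b=a_3*a_4$. Move to the line $\sigma=2$ and integrate term by term. Since $b$ is supported on $[1,T^{1-2\eta}]$, integration by parts removes the off-diagonal terms. The integral is therefore $(T+O(1))\sum_na(n)b(n)/n+O(1)$.

For $\Re z\ge1$ put
\[
\zeta_*(z)=\frac1\LL\,\zeta\Big(1+\frac z\LL\Big),\qquad\ell(z)=-\frac1\LL\,\frac{\zeta'}\zeta\Big(1+\frac z\LL\Big).
\]
Both functions are $O(1)$ and tend to $1/z$. Inserting \eqref{fourier} and comparing Euler products, we find that $\sum a(n)b(n)/n=\LL^4\int\mathcal R_0\mathcal Z_0\,d\nu$, where
\[
\mathcal Z_0=e^{u\ell(z_3)+u\ell(z_4)}\prod_{i\le2<j}\zeta_*(z_i+z_j).
\]
Here $\mathcal R_0$ is an Euler product whose factors are uniformly $1+O(p^{-3/2})$. For fixed $z_i$, the factor at $p$ tends to $(1-p^{-1})^4\sum_j(j+1)^2p^{-j}=1-p^{-2}$. Hence $\mathcal R_0\to6/\pi^2$, and dominated convergence gives
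\begin{equation}\label{lim0}
\EE_T[G]\to12e^{-y}\int\lim\mathcal Z_0\,d\nu .
\end{equation}

On $U(N)$ we use Lemma \ref{schur}, \eqref{fourier} and \eqref{cauchy}, with
\[
\mathbf a_j=e^{-jz_1/N}+e^{-jz_2/N}+\frac{uj}N,\qquad\mathbf b_j=e^{-jz_3/N}+e^{-jz_4/N}.
\]
They give $\EE_N[G]=12e^{-y}\int\mathcal Z_0\,d\nu$, where now
\begin{equation}\label{starN}
\zeta_*(z)=\frac1{N(1-e^{-z/N})},\qquad\ell(z)=\frac1{N(e^{z/N}-1)}.
\end{equation}
These functions are also $O(1)$ and tend to $1/z$. So the limit is again \eqref{lim0}.

\subsection*{Part (1), one conjugate factor}
Let $(u_1,u_2)=(u,0)$ if $y\ge0$, and $(u_1,u_2)=(0,u)$ if $y<0$. Put $a=a_1*a_2*a_3*g_{u_1}$ and $b=a_4*g_{u_2}$, with Dirichlet series $\mathcal A$ and $\mathcal B$. We must evaluate
\[
\mathcal J=\int w(s)\chi(1-s)\mathcal A(s)\mathcal B(1-s)\,dt .
\]
By Lemma \ref{inner} we may move to $\sigma=2$ if $y\ge0$, and to $\sigma=-1$ if $y<0$. Both series then converge absolutely, and
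\[
\mathcal J=\sum_{n,k}\frac{a(n)b(k)}k\,V\Big(\frac nk\Big),\qquad V(x)=\int w(s)\chi(1-s)x^{-s}\,dt .
\]
Stirling's formula and stationary phase at $t=2\pi x$ give
\[
V(x)=2\pi e(-x)W(2\pi x/T)+O(1/T)\qquad(\tfrac12\delta_0T\le2\pi x\le2T).
\]
For all other $x$, integration by parts gives $V(x)\ll_Ax^{-\sigma}T^{-A}$.

Only $k\le T^{1/2-\eta}$ can occur with $n/k\asymp T$. If $y\ge0$, this follows from the support of $b$. If $y<0$, it follows from $n\le T^{3/2-3\eta}$. In this range $b(k)\ll d(k)^{O(1)}$, and the errors $O(1/T)$ contribute $O(T^{1/2})$. Lemma \ref{BV} now gives
\[
\mathcal J=2\pi\sum_{n,k}\frac{a(n)b(k)c_k(n)}{k\varphi(k)}\,W\Big(\frac{2\pi n}{kT}\Big)+O(T).
\]

Let $\widetilde W$ be the Mellin transform of $W$. Let $a_{\mathbf z}$ and $b_{\mathbf z}$ be the multiplicative functions obtained on replacing each $a_i(n)$ by $n^{-z_i/\LL}$. Then the main term is
\begin{equation}\label{mellin}
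\frac T\LL\int\frac1{2\pi i}\int\widetilde W\Big(1+\frac v\LL\Big)\Big(\frac T{2\pi}\Big)^{v/\LL}\sum_{n,k}\frac{a_{\mathbf z}(n)b_{\mathbf z}(k)c_k(n)}{n\varphi(k)}\Big(\frac kn\Big)^{v/\LL}dv\,d\nu .
\end{equation}
We take $\Re v=1$ if $y\ge0$ and $\Re v=-1$ if $y<0$. With this choice the double series converges absolutely. Its factor at $p$ is
\[
1+\frac{a_{\mathbf z}(p)p^{-v/\LL}+a_{\mathbf z}(p)b_{\mathbf z}(p)-b_{\mathbf z}(p)p^{v/\LL}}p+O(p^{-3/2}).
\]
So the series equals $\LL^5\mathcal R_1\mathcal Z_1$, where
\[
\mathcal Z_1=\frac{\prod_{i\le3}\zeta_*(z_i+v)\zeta_*(z_i+z_4)}{\zeta_*(z_4-v)}
\exp\bigg(u_1\big(\ell(v)+\ell(z_4)\big)+u_2\Big(\sum_{i\le3}\ell(z_i)-\ell(-v)\Big)\bigg).
\]
A term with $u_1=0$ or $u_2=0$ is omitted, so every argument has real part at least $1$. The Euler factors of $\mathcal R_1$ are uniformly $1+O(p^{-3/2})$. We have $\sum_lc_{p^l}(p^j)/\varphi(p^l)=j+1-\frac1{p-1}$. Hence, for fixed $v$ and $z_i$, the factor of $\mathcal R_1$ at $p$ tends to
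\[
\Big(1-\frac1p\Big)^5\sum_{j\ge0}\frac{d_3(p^j)}{p^j}\Big(j+1-\frac1{p-1}\Big)=1-\frac1{p^2}.
\]

For $\Re z\ge1$, standard bounds give $(1+|z|/\LL)^{-1}\ll|z\zeta_*(z)|\ll(1+|z|/\LL)^2$. Since $\widetilde W$ decays rapidly, it follows that
\begin{equation}\label{dominate}
\widetilde W(1+v/\LL)\,\mathcal Z_1\ll|v|^{-2}\,|z_1z_2z_3z_4|^{O(1)}.
\end{equation}
We may therefore pass to the limit in \eqref{mellin}. As $\widetilde W(1)=1$, we obtain
\begin{equation}\label{lim1}
\EE_T[G]\to12e^{-|y|}\int\frac1{2\pi i}\int e^v\lim\mathcal Z_1\,dv\,d\nu .
\end{equation}

On $U(N)$, the average has the form $\int H_1\overline{e_NH_2}\,dU$. Only the components of $H_2$ of degree less than $N/2$ contribute to it, or to $\langle H_1,\mathsf B_NH_2\rangle$. For $y<0$ this holds because $\deg H_1<3N/2$. So Lemma \ref{schur} applies. Insert \eqref{fourier} and use \eqref{bernstein} with
\[
\mathbf a_j=\sum_{i\le3}e^{-jz_i/N}+\frac{u_1j}N,\qquad\mathbf b_j=e^{-jz_4/N}+\frac{u_2j}N .
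\]
Extract the coefficient of $x^N$ by Cauchy's formula on the circle $x=e^{-v/N}$, with $\Re v$ as before. All series converge absolutely there, and we get
\[
\EE_N[G]=12e^{-|y|}\int\frac1{2\pi i}\int_{|\Im v|\le\pi N}e^v\mathcal Z_1\,dv\,d\nu,
\]
with $\zeta_*$ and $\ell$ given by \eqref{starN}. On this segment $\zeta_*(z_i+v)\ll|z_i|/|v|$ and $1/\zeta_*(z_4-v)\ll|z_4v|$. Thus $\mathcal Z_1$ is bounded by the right-hand side of \eqref{dominate}, and the limit is again \eqref{lim1}. This proves Theorem \ref{transfer}.

\section{Proof of Theorem \ref{approx}}

Let $\xi>0$ be small. Choose an admissible $h$ that equals $1$ on $[0,\frac12-\xi]$ and decreases to $0$ on $[\frac12-\xi,\frac12]$. Choose an admissible $\omega\ge0$, supported in $(\frac12-\xi,\frac12)$, with $\int\omega=1$. Put
\[
f_\pm(x)=h(x)\big(1\pm c(1-2x)\big),\qquad\kappa(x)=\int_{\mathbb R}f_-(x')f_-(x+\tfrac12-x')\,dx' .
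\]
These functions are admissible. We take
\[
B=F_{f_-},\qquad C=F_{f_+},\qquad K=F_\kappa,\qquad M=F_\omega,
\]
and show that the required estimates hold with $\varepsilon=O(\xi)$.

\subsection*{The first estimate}
For $j=0,1$ we have the approximate functional equation \cite[Chapter 5]{Iv}
\[
Z^{(j)}(t)=2\Re\sum_{n\le\sqrt{t/2\pi}}\big(i(\theta'(t)-\log n)\big)^j\,e^{i\theta(t)}n^{-1/2-it}+O(t^{-1/4}\log^2t).
\]
Let $n_0=\sqrt{\delta_0T/2\pi}$, and consider first the terms with $n>n_0$. Let $r(m)$ be the number of factorisations $m=n_1n_2$ with $n_1,n_2\le\sqrt T$. Expanding the fourth power and integrating term by term, we see that for bounded $\alpha_n$,
\[
\int_{\delta_0T}^T\Big|\sum_{n_0<n\le\sqrt{t/2\pi}}\alpha_nn^{-1/2-it}\Big|^4dt\ll\sum_{m,m'}\frac{r(m)r(m')}{1+|m-m'|}\ll\LL\sum_mr(m)^2\ll T\LL^2 .
\]
These terms are therefore negligible in both $Z$ and $Y$.

Next consider $T^{1/2-\xi}<n\le n_0$. Every solution of $n_1n_2=n_3n_4$ has the form $(m_1m_2,m_3m_4,m_1m_3,m_2m_4)$. By \cite{MV}, the corresponding fourth moment is
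\[
\ll T\sum_{\substack{m_1,\dots,m_4\le n_0\\ T^{1/2-\xi}<m_1m_2\le n_0}}\frac1{m_1m_2m_3m_4}\ll\xi T\LL^4 .
\]

Finally, $\frac2\LL(\theta'(t)-\log n)=1-2\log n/\LL+O(1/\LL)$, and the error does not depend on $n$. Put $D=F_{(1-2x)h}$. We have shown that
\[
Z=F_h+\overline{F_h}\qquad\text{and}\qquad Y=i(D-\overline D),
\]
up to errors whose fourth powers have $\EE_T$-mean $O(\xi)+o(1)$. Since $B=F_h-cD$ and $C=F_h+cD$, the first estimate follows.

\subsection*{The second estimate}
On $U(N)$, the relation $\overline{e_n}=\delta^2e_{N-n}$ shows that $E-B-\overline C=\delta\sum\alpha_ne_n$, where the $\alpha_n$ are bounded and vanish unless $|n-N/2|\le\xi N$. By \eqref{pieri}, its fourth power has $\EE_N$-mean $O(\xi^2)+o(1)$.

\subsection*{The third estimate}
The same relation gives
\[
B^2-K\overline M=\delta^2\sum_{n,n'}\Big(f_-\big(\tfrac nN\big)f_-\big(\tfrac{n'}N\big)-\omega\big(1-\tfrac nN\big)\kappa\big(\tfrac{n'}N\big)\Big)e_ne_{n'} .
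\]
By \eqref{pieri}, $\EE_N[|B^2-K\overline M|^2]$ tends to $12\iint_{0<r<s<1}(I(r,s)-I'(r,s))^2\,dr\,ds$, where
\[
I(r,s)=\int_r^sf_-(x)f_-(r+s-x)\,dx,\qquad I'(r,s)=\int_r^s\omega(1-x)\kappa(r+s-x)\,dx .
\]
Both integrals are $O(1)$, and both vanish if $r\ge\frac12$.

Suppose that $r<\frac12$ and $s\ge\frac12+\xi$. Then $I(r,s)$ is the complete convolution of $f_-1_{[0,1/2]}$ with itself, evaluated at $r+s$. This equals $\kappa(r+s-\frac12)$. On $[0,1]$ the function $\kappa$ is Lipschitz uniformly in $\xi$, because $f_-$ has variation $O(1)$ there. Hence $I-I'=O(\xi)$. The strip $\frac12\le s<\frac12+\xi$ contributes $O(\xi)$.

There remains the region $s<\frac12$. Here $I'=0$, and we may replace $h$ by $1$ at a cost of $O(\xi)$. Put $x=2(s-r)$, $v=r+s-\frac12$ and $b=1-\frac c2=\frac16$. Then $I=\frac x2\big((b+cv)^2-\frac1{12}c^2x^2\big)$, and up to $O(\xi)$ the limit is
\[
\frac34\int_0^1x^2\int_{|v|\le(1-x)/2}\Big((b+cv)^2-\frac{c^2x^2}{12}\Big)^2dv\,dx
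=\frac1{16}\Big(b^4+\frac{b^2c^2}{30}+\frac{c^4}{560}\Big)=\frac{233}{217728}.
\]
This is $\beta$, and Theorem \ref{approx} follows.

\bigskip
\noindent\textbf{Correction to the statement of Theorem \ref{law}.} The definition of $\Psi$ there should read $\Psi(\vartheta)=\phi(c^{-1}\tan\frac\vartheta2)\cos^4\frac\vartheta2$, with $c^{-1}=\frac35$ in place of $c$. This is the function in \eqref{circle}, and it is the one used in all the proofs.

\end{document}
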